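\documentclass[12pt, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\ba}{{\bf a}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\F}{\mathbb{F}}

\title{Binary covering codes which are not subnormal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every large integer $R$, a binary code with covering radius at most
$R$ and length of order $R^2\log R$ is constructed which is not subnormal.
This disproves the conjecture that all binary codes are subnormal.
The order of the length is best possible: every binary code with covering
radius at most $R$ and length greater than $(1+o(1))R^2\log_2R$ is shown to
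be subnormal. An infinite family of codes is also given for which both the
minimum distance and the excess of the subnorm over twice the covering
radius grow linearly with the length. The constructions apply to partitions
into any fixed number of classes.
\end{abstract}

\section{Introduction}

A {\em binary code} of length $n$ is a nonempty subset $C$ of $\F_2^n$, not
necessarily linear. We write $d(\bx,\by)$ for the Hamming distance and
$d(\bx,C)=\min_{\bc\in C}d(\bx,\bc)$. The {\em covering radius} of $C$ is
\[
\rho(C)~=~\max_{\bx\in\F_2^n}d(\bx,C),
\]
and $K(n,R)$ denotes the least size of a binary code of length $n$ with
covering radius at most $R$. All codes below have at least two words.

\begin{definition}\label{de:sub}
A code $C$ with covering radius $\rho$ is {\em subnormal} if it can be
partitioned into two nonempty subsets $C_0$, $C_1$ such that
\begin{equation}\label{eq:sub}
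d(\bx,C_0)+d(\bx,C_1)~\leq~2\rho+1
\quad\mbox{for all }\bx\in\F_2^n.
\end{equation}
Otherwise $C$ is {\em absubnormal}.
\end{definition}

We measure the failure of (\ref{eq:sub}), also for more than two classes,
in the following way.

\begin{definition}\label{de:nk}
For $k\geq2$, let $N_k(C)$ be the minimum, over all partitions of $C$ into
at least two and at most $k$ nonempty classes, of
\[
\max_{D}\ \max_{\bx\in\F_2^n}\ \big(d(\bx,D)+d(\bx,C\setminus D)\big),
\]
where $D$ runs over the classes. The number $N_2(C)$ is the (minimum)
{\em subnorm} of $C$.
\end{definition}

Thus $C$ is absubnormal if and only if $N_2(C)\geq2\rho(C)+2$.

When the partition in (\ref{eq:sub}) can be taken according to the value of
one coordinate, the code is called {\em normal}. Normality was introduced by
Graham and Sloane \cite{GS} for linear codes, in connection with the
amalgamated direct sum, and was extended to nonlinear codes by Cohen,
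Lobstein and Sloane \cite{CLS}. Codes which are not normal do exist: see
Frankl's example in \cite{KS}, and \cite{Wee}. Honkala \cite{Hon1} introduced
subnormality, which is still enough for the main applications. For instance,
if (\ref{eq:sub}) holds, then appending $00$ to the words of $C_0$ and $11$ to
the words of $C_1$ gives a code with covering radius at most $\rho+1$.

The {\em subnormality conjecture} states that every binary code is subnormal
(see \cite{Hon2} and \cite[Ch.~4]{CHLL}). By the observation just made, it
would imply the inequality
\begin{equation}\label{eq:cls}
K(n+2,R+1)~\leq~K(n,R),\qquad R<n,
\end{equation}
conjectured in \cite{CLS}. Honkala \cite{Hon2} proved the subnormality
conjecture for covering radius one. Its analogue over larger alphabets was
disproved by Lobstein and van Wee \cite{LW} by means of perfect codes. To our
knowledge, no absubnormal binary code has been found before.

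The purpose of this paper is to disprove the conjecture and to determine, up
to a constant factor, the lengths from which it becomes true. In
Theorem~\ref{theo:small} we give an explicit absubnormal code of length $2048$
with covering radius $896$. More exactly, let $\nu(R)$ be the largest length
of an absubnormal binary code with covering radius at most $R$.
Theorems~\ref{theo:long} and~\ref{theo:lll} show that, for an absolute
constant $c>0$ and all large $R$,
\begin{equation}\label{eq:main}
c\,R^2\log_2R~\leq~\nu(R)~\leq~(1+o(1))\,R^2\log_2R .
\end{equation}

The conjecture cannot be repaired by weakening (\ref{eq:sub}) slightly, by
allowing more classes, or by assuming a large minimum distance. For every $k$
we obtain, in Theorem~\ref{theo:linear}, codes of unbounded length $n$ with
minimum distance $\Omega(n)$ and $N_k(C)\geq2\rho(C)+\Omega(n)$.

Our codes are nonlinear, and we do not claim that they have the least possible
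size. So we settle neither the case of linear codes nor the inequality
(\ref{eq:cls}). Corollary~\ref{cor:append} shows, however, that
(\ref{eq:cls}) cannot be proved by appending two coordinates to an arbitrary
code, whatever the rule.

\section{Preliminary results}

A {\em $k$-colouring} of a set is a map from it to $\{0,\ldots,k-1\}$. The
{\em $L$-fold repetition} of a vector is its Kronecker product with the
all-one vector of length $L$. This operation multiplies all distances by $L$.

\begin{definition}
A set $N\subseteq\F_2^n$ {\em surrounds} a vector $\bx$ if, in every
coordinate, some word of $N$ differs from $\bx$.
\end{definition}

The next lemma completes a prescribed set of words to a covering code without
adding words near prescribed centres. The idea of keeping a few words around
each centre and taking all remote vectors as codewords is that of the abnormal
codes in \cite{KS,Wee}. Here, however, the centres are close to each other and
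share their nearest codewords.

\begin{lem}\label{lem:complete}
Let $A\subseteq\F_2^n$ and let $R,\tau,m$ be positive integers. Suppose that
we are given a set $P$ of coordinates and a family of triples $(\bx,N,g)$,
where $\bx\in\F_2^n$, $N\subseteq A$, $|N|\leq m$, and $g\geq(\tau-1)m$ is an
integer. Assume that for every triple:
\begin{enumerate}
\item $d(\bx,\ba)=R-g$ for $\ba\in N$, and $d(\bx,\ba)\geq R+g+2\tau$ for
$\ba\in A\setminus N$;
\item $N$ surrounds $\bx$;
\item $\bx$ is zero on $P$, and $|P|\geq2R+g+2\tau$.
\end{enumerate}
Assume also that, in every $k$-colouring of $A$, the set $N$ of some triple is
monochromatic. Then there is a code $C\supseteq A$ with $\rho(C)\leq R$ such
that $N_k(C')\geq2R+2\tau$ whenever $A\subseteq C'\subseteq C$.
\end{lem}

\begin{IEEEproof}
Let $F$ be the set of vectors $\by$ such that $d(\bx,\by)\geq R+g+2\tau$ for
every triple, and put $C=A\cup F$. Take any $\by\in\F_2^n$.

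Suppose first that $j=d(\bx,\by)\leq g+2\tau-1$ for some triple. If $j\leq g$,
every word of $N$ is within distance $R$ of $\by$. If $j>g$, then
$j>(\tau-1)m$. Since $N$ surrounds $\bx$, some $\ba\in N$ differs from $\bx$ in
at least $\tau$ of the $j$ coordinates in which $\by$ differs from $\bx$. Hence
\[
d(\by,\ba)~\leq~R-g+j-2\tau~<~R.
\]

Now suppose that $d(\bx,\by)\geq g+2\tau$ for every triple. If $\by$ has at
least $R$ zeros in $P$, change $R$ of them to ones. This increases the distance
to every centre $\bx$ by $R$, so the new vector is in $F$. If $\by$ has fewer
than $R$ zeros in $P$, then $d(\bx,\by)>|P|-R\geq R+g+2\tau$ for every triple,
and $\by$ itself is in $F$. Thus $\rho(C)\leq R$.

Finally, partition $C'$ into at least two and at most $k$ classes. Some class
$D$ contains the set $N$ of a triple $(\bx,N,g)$. Every word of
$C'\setminus N$ is at distance at least $R+g+2\tau$ from $\bx$. Therefore
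$d(\bx,D)=R-g$ and $d(\bx,C'\setminus D)\geq R+g+2\tau$.
\end{IEEEproof}

We also need the symmetric form of the Lov\'asz local lemma.

\begin{lem}[\cite{EL}, see \cite{AS}]\label{lem:lll}
Consider finitely many events, each of probability at most $p$ and each
mutually independent of all but at most $\Delta$ of the others. If
${\rm e}\,p\,(\Delta+1)\leq1$, then with positive probability none of them
occurs.
\end{lem}

\section{Repetition construction of absubnormal codes}

We begin with a short construction. It is independent of
Lemma~\ref{lem:complete}, and it is already enough to disprove the conjecture.

\begin{theo}\label{theo:small}
Let $k\geq2$ and $\ell=2^{3k+1}$. There is a binary code $C$ of length $16\ell$
with covering radius $\rho=7\ell$ and the following property. For every
$k$-colouring of $C$ there is a vector $\bx$ with $d(\bx,C)=\rho$ such that all
codewords within distance $\rho+1$ of $\bx$ have the same colour. In
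particular, for $k=2$ we obtain an absubnormal code of length $2048$ with
covering radius $896$.
\end{theo}

\begin{IEEEproof}
Divide the coordinates into $\ell$ blocks of size $16$, indexed by the vectors
$t=(t_1,\ldots,t_{3k+1})\in\F_2^{3k+1}$. Call a vector {\em aligned} if it is
constant on every block. For $1\leq i\leq3k+1$, let $\ba_i$ be the aligned
vector with value $t_i$ on block $t$. For a $4$-subset $E$ of
$\{1,\ldots,3k+1\}$, let $\bx_E$ be the aligned vector whose value on block $t$
is given by
\[
\begin{array}{c|ccccc}
|\{i\in E:t_i=1\}|&0&1&2&3&4\\\hline
\bx_E&1&0&0&1&0
\end{array}
\]
The table shows that $\{\ba_i:i\in E\}$ surrounds $\bx_E$. For $i\in E$, the
vectors $\ba_i$ and $\bx_E$ differ for $1+1+3+1+1=7$ of the $16$ values of
$(t_j)_{j\in E}$. For $i\notin E$, they differ on half of the blocks, because
$\bx_E$ does not depend on $t_i$. So
\begin{equation}\label{eq:dist1}
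d(\bx_E,\ba_i)=7\ell\quad(i\in E),\qquad
d(\bx_E,\ba_i)=8\ell\quad(i\notin E).
\end{equation}

Put $\rho=7\ell$. Let $C$ consist of the words $\ba_i$ and of all vectors at
distance at least $\rho+2$ from every $\bx_E$. By (\ref{eq:dist1}), we have
$d(\bx_E,C)=\rho$, and the only codewords within distance $\rho+1$ of $\bx_E$
are the $\ba_i$ with $i\in E$. In any $k$-colouring, four of the $3k+1$ words
$\ba_i$ have the same colour. It remains to show that every vector $\by$ is
within distance $\rho$ of $C$.

Let $\by^*$ be an aligned vector nearest to $\by$, and put $j=d(\by,\by^*)$.
There are three cases.

Assume that $j\geq2$. Changing a majority symbol in a block which is not
balanced increases the distance to the set of aligned vectors by one. So, with
at most $\rho$ changes, this distance can be raised to
$\min\{j+\rho,8\ell\}\geq\rho+2$. The resulting vector is in $C$.

Assume that $j\leq1$ and $\by^*=\bx_E$ for some $E$. Since
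$\{\ba_i:i\in E\}$ surrounds $\bx_E$, one of these words is within distance
$\rho$ of $\by$.

Finally, assume that $j\leq1$ and $\by^*$ is none of the $\bx_E$. With
$7\ell-j$ changes we obtain from $\by$ a vector which differs from $\by^*$ in
exactly $7$ coordinates of each block. Its distance to every aligned vector
other than $\by^*$ is at least $7\ell+2$, so it is in $C$.
\end{IEEEproof}

\begin{coro}\label{cor:append}
There is a binary code $C$ such that, for every map $f:C\to\F_2^2$, the code
$\{(\bc\,|\,f(\bc)):\bc\in C\}$ has covering radius $\rho(C)+2$.
\end{coro}

\begin{IEEEproof}
Apply Theorem~\ref{theo:small} with $k=4$ to the colouring $f$. If $\beta$ is
the colour of the codewords within distance $\rho(C)+1$ of $\bx$, then
$(\bx\,|\,\beta+(1,1))$ is at distance $\rho(C)+2$ from the new code. No vector
can be farther.
\end{IEEEproof}

\section{Construction of long absubnormal codes}

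In this section we construct codes whose length is large compared with the
covering radius. The coordinates are divided into $m$ blocks, and each
prescribed word is all-one on $k$ of them. Given a colouring, we find $m$ words
of one colour which together fill all the blocks. They are found by a walk of
at most $km$ steps, so they can be described by $O(m)$ bits. A vector of weight
$O(m/\log m)$ can carry this description, and it will serve as the centre.

Fix $k\geq2$, let $h$ be a large integer, and put
\[
\Sigma=\{0,\ldots,k-1\}^h,\qquad u=|\Sigma|=k^h,\qquad m=u^2,\qquad
T=\lceil km/h\rceil,
\]
\[
w=2k+1,\qquad \sigma=(2k+2)w,\qquad S=(2k+2)(3k+1)T,
\]
\begin{equation}\label{eq:par}
n_0=(m+2)S,\qquad r_0=(k+1)S+(u-2)\sigma .
\end{equation}
Note that $S\geq ku^2/h\geq2u$ and $m>h$. For fixed $k$ and $h\to\infty$, both
$S$ and $r_0$ have order $m/h$, while $\log r_0$ has order $h$. Hence
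\begin{equation}\label{eq:order}
n_0=\Theta(r_0^2\log r_0),
\end{equation}
and we may take $h$ so large that
\begin{equation}\label{eq:room}
S(m-S)~\geq~2r_0+3w .
\end{equation}

Divide $n_0$ coordinates into blocks $B_0,\ldots,B_{m-1}$. The first $S$
blocks, called {\em selector blocks}, have size $S+2$, and the others have size
$S$. In each selector block, label $u$ coordinates by the elements of $\Sigma$.
At least $u$ coordinates of the block remain unlabelled. Split the selector
blocks into groups $G_{e,j}$ of $3k+1$ blocks each, where $0\leq e<T$ and
$1\leq j\leq2k+2$.

A {\em state} is a vector $\bs=(s_0,\ldots,s_{k-1})$ of $k$ counters, each in
$\{0,\ldots,m-1\}$. Writing every counter with $2h$ digits in base $k$, we
identify $\bs$ with a sequence
$(\bs^{(1)},\ldots,\bs^{(2k)})\in\Sigma^{2k}$. For a string $\pi$ of colours,
let $\bs+\pi$ be obtained from $\bs$ by adding to each $s_\kappa$ the number of
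occurrences of $\kappa$ in $\pi$.

\begin{definition}
A {\em node} is a triple $v=(e,\bs,\pi)$, where $0\leq e<T$, $\bs$ is a state,
and $\pi$ is a string of colours of length $|\pi|<h$ such that $\bs+\pi$ is a
state. We call $e$ the {\em epoch} of $v$, and the entries of $\bs+\pi$ the
{\em counters} of $v$.
\end{definition}

To a node $v=(e,\bs,\pi)$ we attach the following subsets of $\Sigma$:
\begin{align*}
Q_j(v)&=\{\bs^{(j)}\},\qquad 1\leq j\leq2k,\\
Q_{2k+1}(v)&=\{\omega\in\Sigma:\ \omega\mbox{ begins with }\pi\},\\
Q_{2k+2}(v)&=\{\omega\in\Sigma:\ \omega_{|\pi|+1}=1\}.
\end{align*}
Fix a set $O(v)$ of exactly $k$ blocks which contains $B_i$ for every counter
$i$ of $v$. In each group $G_{e,j}$, $1\leq j\leq2k+2$, fix $w$ blocks outside
$O(v)$. This is possible since the group has $w+k$ blocks. We call these
$\sigma$ blocks the {\em signal blocks} of $v$. Now define a word
$\ba(v)\in\F_2^{n_0}$ as follows.
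\begin{enumerate}
\item It is all-one on the blocks of $O(v)$.
\item On a signal block in $G_{e,j}$ it has exactly $u$ ones. They are placed
at the coordinates with labels in $Q_j(v)$ and at $u-|Q_j(v)|$ unlabelled
coordinates.
\item It is zero on all other blocks.
\end{enumerate}
Let $A_0$ be the set of all words $\ba(v)$.

\begin{prop}\label{prop:centre}
For every $k$-colouring of $A_0$ there are a monochromatic set
$N\subseteq A_0$ with $|N|\leq m$, a vector $\bx\in\F_2^{n_0}$ which is zero
outside the selector blocks, and an integer $z$ with $0\leq z\leq2k$, such that
$N$ surrounds $\bx$ and
\[
d(\bx,\ba)=r_0+z\quad(\ba\in N),\qquad
d(\bx,\ba)\geq r_0+2w-z\quad(\ba\in A_0\setminus N).
\]
\end{prop}

\begin{IEEEproof}
Give each node $v$ the colour of $\ba(v)$. We walk through the nodes, starting
with epoch $0$, the zero state and the empty string. Suppose that we are at
$(e,\bs,\pi)$ and that this node has colour $\kappa$. If the $\kappa$-th counter
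of the node equals $m-1$, we stop. Otherwise we move to $(e,\bs,\pi\kappa)$ if
$|\pi|+1<h$, and to $(e+1,\bs+\pi\kappa,\emptyset)$ if $|\pi|+1=h$.

Each move increases one counter by one, and no counter exceeds $m-1$. So the
walk visits at most $k(m-1)+1\leq Th$ nodes, and all its epochs are less than
$T$. Let $\kappa$ be the colour of the last node, and let $E$ be the set of
visited nodes of colour $\kappa$. The $\kappa$-th counter increases exactly when
we leave a node of $E$. Hence $|E|=m$, and this counter takes each of the values
$0,\ldots,m-1$ once on $E$. In particular,
\begin{equation}\label{eq:cover}
\mbox{every block belongs to }O(v)\mbox{ for some }v\in E.
\end{equation}
Put $N=\{\ba(v):v\in E\}$.

Next we record the walk by symbols $q_{e,j}\in\Sigma$. Let $e$ be an epoch
reached by the walk, and let $\bs$ be the state with which it begins. Put
$q_{e,j}=\bs^{(j)}$ for $j\leq2k$. Let $q_{e,2k+1}$ be the string of colours of
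the nodes visited in this epoch. Let the $i$-th letter of $q_{e,2k+2}$ be $1$ if
the $i$-th node visited in this epoch is in $E$, and $0$ otherwise. In the last
epoch both strings are completed by zeros. For epochs which are not reached, all
$q_{e,j}$ are the zero string. We claim that, for any node $v=(e,\bs,\pi)$,
\begin{equation}\label{eq:match}
v\in E\quad\Longleftrightarrow\quad
q_{e,j}\in Q_j(v)\mbox{ for all }j=1,\ldots,2k+2 .
\end{equation}
Indeed, the condition for $j=2k+2$ says that epoch $e$ has a $(|\pi|+1)$-th
visited node and that this node is in $E$. Given this, the other conditions say
exactly that this node is $v$.

Let $\bx'$ have a single one in each block of $G_{e,j}$, at the coordinate
labelled $q_{e,j}$, and zeros elsewhere. Its weight is $S$. For a node $v$, let
$o(v)$ be the number of selector blocks in $O(v)$, and let $\lambda(v)$ be the
number of indices $j$ with $q_{e,j}\in Q_j(v)$, where $e$ is the epoch of $v$.
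The word $\ba(v)$ has weight $kS+2o(v)+u\sigma$, and it has $o(v)+w\lambda(v)$
ones in common with $\bx'$. The terms in $o(v)$ cancel, and we obtain
\[
d(\bx',\ba(v))~=~(k+1)S+u\sigma-2w\lambda(v)~=~r_0+2w\big(2k+2-\lambda(v)\big).
\]
By (\ref{eq:match}), this distance equals $r_0$ for $v\in E$ and is at least
$r_0+2w$ for $v\notin E$.

Finally, let $Z$ be the set of coordinates in which $\bx'$ and all words of $N$
are equal to one, and put $z=|Z|$. Since $|E|=m>h$, there are nodes $v,v'\in E$
with different epochs. They have no common signal block, so every coordinate of
$Z$ lies in a block of $O(v)\cup O(v')$. As $\bx'$ has at most one nonzero
coordinate in each block, $z\leq2k$.

Let $\bx$ be obtained from $\bx'$ by changing the coordinates in $Z$ to zero.
This increases the distance to each word of $N$ by $z$, and decreases the
distance to any other word by at most $z$, which gives the stated distances. In
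a coordinate where $\bx$ is zero, some word of $N$ is one by (\ref{eq:cover}). In
a coordinate where $\bx$ is one, some word of $N$ is zero by the definition of
$Z$. Hence $N$ surrounds $\bx$.
\end{IEEEproof}

We now combine this proposition with Lemma~\ref{lem:complete}.

\begin{prop}\label{prop:code}
Let $\tau\geq1$ be an integer, and put $L=(\tau-1)m+\tau$ and
$R=L(r_0+w)-\tau$. Let $A$ consist of the $L$-fold repetitions of the words of
$A_0$. There is a code $C\supseteq A$ of length $Ln_0$ with $\rho(C)\leq R$ such
that $N_k(C')\geq2R+2\tau$ whenever $A\subseteq C'\subseteq C$.
\end{prop}

\begin{IEEEproof}
For each $k$-colouring of $A_0$, take $\bx$, $N$ and $z$ from
Proposition~\ref{prop:centre}. Replace $\bx$ and the words of $N$ by their
$L$-fold repetitions, and put $g=L(w-z)-\tau$. Since $z\leq2k=w-1$, we have
$g\geq L-\tau=(\tau-1)m$. Moreover,
\[
R-g=L(r_0+z),\qquad R+g+2\tau=L(r_0+2w-z).
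\]
So these triples satisfy conditions 1) and 2) of Lemma~\ref{lem:complete}. Let
$P$ consist of the copies of all coordinates outside the selector blocks. Every
centre is zero on $P$, and (\ref{eq:room}) gives
\[
|P|=LS(m-S)\geq L(2r_0+3w)\geq2R+g+2\tau .
\]
Thus condition 3) holds as well, and the lemma applies.
\end{IEEEproof}

\begin{theo}\label{theo:long}
For every $k\geq2$ there is a constant $c_k>0$ with the following property. For
all sufficiently large $R$ there is a binary code $C$ of length at least
$c_kR^2\log_2R$ such that
\[
\rho(C)\leq R\quad\mbox{and}\quad N_k(C)\geq2\rho(C)+2 .
\]
For $k=2$, the code $C$ is absubnormal.
\end{theo}

\begin{IEEEproof}
Take $\tau=1$, and so $L=1$, in Proposition~\ref{prop:code}. For each large $h$
we obtain a code $C$ of length $n_0$ with $\rho(C)\leq R_h$ and
$N_k(C)\geq2R_h+2$, where $R_h=r_0+2k$. By (\ref{eq:order}), its length has
order $R_h^2\log R_h$. Since $R_h$ has order $k^{2h}/h$, it tends to infinity
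and the ratios $R_{h+1}/R_h$ are bounded. Given $R$, take the largest $h$ with
$R_h\leq R$.
\end{IEEEproof}

If instead $h$ is fixed and $\tau$ grows, the same construction violates
(\ref{eq:sub}) by a linear amount.

\begin{theo}\label{theo:linear}
For every $k\geq2$ there is a constant $\gamma_k>0$ such that, for infinitely
many $n$, some binary code $C$ of length $n$ has minimum distance at least
$\gamma_kn$ and satisfies
\[
N_k(C)~\geq~2\rho(C)+2\gamma_kn .
\]
\end{theo}

\begin{IEEEproof}
Fix $h$ satisfying (\ref{eq:room}). For an integer $\delta\geq1$, apply
Proposition~\ref{prop:code} with $\tau=2\delta$. The length is
$n=Ln_0\leq2\delta(m+1)n_0$, and $A$ has minimum distance at least
$L\geq\delta$. Choose a maximal code $C'$ with $A\subseteq C'\subseteq C$ and
minimum distance at least $\delta$. Every word of $C$ is within distance
$\delta-1$ of $C'$, so $\rho(C')\leq R+\delta-1$. Therefore
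\[
N_k(C')~\geq~2R+4\delta~>~2\rho(C')+2\delta .
\]
The codes $C'$ have the required properties with $\gamma_k=1/(2(m+1)n_0)$.
\end{IEEEproof}

\section{Subnormality of long codes}

The last theorem shows that the lengths in Theorem~\ref{theo:long} have the
largest possible order. It is an application of the Erd\H{o}s--Lov\'asz
argument \cite{EL} for colouring hypergraphs with two colours.

\begin{theo}\label{theo:lll}
Let $C$ be a binary code of length $n$ with $\rho(C)\leq R$, and put
$\mu=\lceil n/(R+1)\rceil$. If
\begin{equation}\label{eq:lll}
\mu~\geq~1+(R+2)\log_2({\rm e}\mu),
\end{equation}
then $C$ is subnormal. In particular, for every $\varepsilon>0$ and all
sufficiently large $R$, this is the case whenever
$n\geq(1+\varepsilon)R^2\log_2R$.
\end{theo}

\begin{IEEEproof}
Call $\by\in\F_2^n$ a {\em peak} if no vector at distance one from $\by$ is
farther from $C$ than $\by$ is. Let $\by$ be a peak, and put $r=d(\by,C)$. If we
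change the $i$-th coordinate of $\by$, the new vector is within distance $r$ of
some codeword $\bc$. This codeword differs from $\by$ in coordinate $i$, since
otherwise $d(\by,\bc)<r$. Also $d(\by,\bc)\leq r+1$. Hence the codewords within
distance $r+1$ of $\by$ surround $\by$, and there are at least
$n/(r+1)\geq n/(R+1)$ of them. Choose a set $H_{\by}$ of exactly $\mu$ such
codewords.

Colour the codewords independently and uniformly with two colours. Each
$H_{\by}$ is monochromatic with probability $2^{1-\mu}$. Condition
(\ref{eq:lll}) implies $n>R+1$, so a codeword belongs to $H_{\by}$ for at most
\[
\sum_{i=0}^{R+1}\binom{n}{i}~\leq~
\left(\frac{{\rm e}n}{R+1}\right)^{R+1}\leq~({\rm e}\mu)^{R+1}
\]
peaks $\by$. Thus each $H_{\by}$ meets at most $\mu({\rm e}\mu)^{R+1}$ of these
sets, itself included. By (\ref{eq:lll}),
\[
{\rm e}\cdot2^{1-\mu}\cdot\mu({\rm e}\mu)^{R+1}
~=~2^{1-\mu}({\rm e}\mu)^{R+2}~\leq~1 .
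\]
By Lemma~\ref{lem:lll}, there is a partition $C=C_0\cup C_1$ such that both
classes meet every $H_{\by}$.

Now take any vector $\bx$, and put $r'=d(\bx,C)$. Change one coordinate at a
time, increasing the distance to $C$ at each step, for as long as possible. We
arrive at a peak $\by$ with $r=d(\by,C)\leq\rho(C)$ and $d(\bx,\by)\leq r-r'$.
One class is at distance $r'$ from $\bx$. The other meets $H_{\by}$, so its
distance from $\bx$ is at most $(r-r')+(r+1)$. The sum of the two distances is
at most $2r+1\leq2\rho(C)+1$, which is (\ref{eq:sub}).

For the last assertion, note that $(\mu-1)/\log_2({\rm e}\mu)$ increases with
$\mu$ and is asymptotic to $(1+\varepsilon)R$ at
$\mu=(1+\varepsilon)R^2\log_2R/(R+1)$.
\end{IEEEproof}

Theorem~\ref{theo:long} with $k=2$ and Theorem~\ref{theo:lll} together give
(\ref{eq:main}).

\begin{thebibliography}{10}

\bibitem{AS}
N. Alon and J. H. Spencer, {\em The Probabilistic Method}, 4th ed. Wiley, 2016.

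\bibitem{CHLL}
G. Cohen, I. Honkala, S. Litsyn and A. Lobstein, {\em Covering Codes}.
North-Holland, 1997.

\bibitem{CLS}
G. D. Cohen, A. C. Lobstein and N. J. A. Sloane, ``Further results on the
covering radius of codes,'' {\em IEEE Trans. Inform. Theory}, vol. 32, 1986.

\bibitem{EL}
P. Erd\H{o}s and L. Lov\'asz, ``Problems and results on 3-chromatic hypergraphs
and some related questions,'' in {\em Infinite and Finite Sets}, vol. II.
North-Holland, 1975.

\bibitem{GS}
R. L. Graham and N. J. A. Sloane, ``On the covering radius of codes,''
{\em IEEE Trans. Inform. Theory}, vol. 31, 1985.

\bibitem{Hon1}
I. S. Honkala, ``Lower bounds for binary covering codes,''
{\em IEEE Trans. Inform. Theory}, vol. 34, 1988.

\bibitem{Hon2}
I. S. Honkala, ``All binary codes with covering radius one are subnormal,''
{\em Discrete Math.}, vol. 94, 1991.

\bibitem{KS}
K. E. Kilby and N. J. A. Sloane, ``On the covering radius problem for codes,
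I and II,'' {\em SIAM J. Algebraic Discrete Methods}, vol. 8, 1987.

\bibitem{LW}
A. C. Lobstein and G. J. M. van Wee, ``On normal and subnormal $q$-ary codes,''
{\em IEEE Trans. Inform. Theory}, vol. 35, 1989.

\bibitem{Wee}
G. J. M. van Wee, ``More binary covering codes are normal,''
{\em IEEE Trans. Inform. Theory}, vol. 36, 1990.

\end{thebibliography}

\end{document}
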